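# Exponentially Small Spin Gaps in Coupled Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ coupled isotropic $S=\frac12$ Heisenberg chains with free edges have a spin gap of at most $e^{-n/300}$ and a correlation length of at least $e^{n/300}$, for all sufficiently large $n$. This excludes the $1/n$ gap suggested by the short-range resonating valence bond picture and establishes one side of the exponential law predicted by the nonlinear sigma model. Starting from the recently proved Néel order of the square lattice, we show that the order extends across the whole width of the ladder, although there is no infrared bound in that direction.

---

Compounds such as $\mathrm{SrCu_2O_3}$ and $\mathrm{Sr_2Cu_3O_5}$ contain ladders of two or three Heisenberg chains, and they raise the question of how the square lattice emerges as the number of chains $n$ grows. White, Noack and Scalapino [1] found numerically a spin gap for $n=2$ and $4$ but not for $n=1$ and $3$. They traced the difference to confinement of spin defects in a resonating valence bond (RVB) state, and proposed a gap of order $1/n$ and a correlation length of order $n$ for even $n$. The nonlinear sigma model predicts instead a gap falling roughly as $e^{-0.68n}$ [2], and Monte Carlo data support this [3]. That prediction presupposes the effective field theory. On the rigorous side, Lieb-Schultz-Mattis arguments give low-lying states for odd $n$ [4], but we know of no proof of an exponential bound for even $n$.

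In this paper we prove such a bound. Our starting point is the Néel order of the $S=\frac12$ square lattice, proved with computer assistance by Chadha *et al.* [5] and extended to all energy-minimizing states by Mishra and Senthilkumar [6]. If the rungs were closed into rings, the bound would follow quickly from infrared bounds [7]. The difficulty lies in the free edges. The closest earlier work is Ref. [6], which carries order to large scales on periodic boxes without reflection positivity. It also uses measurements on low-energy states, positivity, and stable polynomials. Our route differs, and rests on a triangle inequality for spin transfer amplitudes.

We consider

$$H=\sum_{\langle u,v\rangle}\mathbf S_u\cdot\mathbf S_v \tag{1}$$

on an $L\times n$ lattice with sites $u=(x,y)$ and $L$ even. The edges $y=1$ and $y=n$ are free, and the chains are periodic unless otherwise noted. The ground state $\psi$, of energy $E_0$, is a unique singlet [8]. The spin gap $\Delta(L)$ is the difference between the lowest energies with total $S_z=1$ and $S_z=0$, and $\Delta_n=\limsup_{L\to\infty}\Delta(L)$.

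Let $\mathbf N_u=(-1)^{x+y}\mathbf S_u$. We write $\mathbf N_A$ for its average over a set $A$, and $\mathbf M_x$ for its average over rung $x$. Put $C_n(x)=\liminf_{L\to\infty}\langle\mathbf M_0\cdot\mathbf M_x\rangle$. The correlation length $\xi_n$ is the infimum of those $\xi$ for which $C_n(x)=O(e^{-x/\xi})$.

On the infinite square lattice, consider the translation-invariant states of minimal energy per site. Let $m_*^2$ be the infimum, over these states, of the weight at $(\pi,\pi)$ in the Fourier transform of $\langle\mathbf S_0\cdot\mathbf S_u\rangle$. Corollary 1.3 of Ref. [6], based on Ref. [5], gives at least $0.00076$ per spin component after averaging over symmetries. The averaging does not change the total weight, so

$$m_*^2\ge0.00228,\qquad \kappa\equiv\frac{\sqrt2\,\pi}{3}m_*^2>\frac1{300}. \tag{2}$$

This is our only computer-assisted input.

*Our main result is that, as $n\to\infty$,*

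$$\Delta_n\le e^{-[\kappa-o(1)]n},\qquad \xi_n\ge e^{[\kappa-o(1)]n}, \tag{3}$$

*and, uniformly in $x\ge0$,*

$$C_n(x)\ge m_*^2\left[1-\frac{\ln(1+x)}{\kappa n}\right]-o(1). \tag{4}$$

*The gap bound also holds for open chains, the geometry of Ref. [1].* These statements follow from order across a single rung,

$$\liminf_{n\to\infty}\ \inf_{L\ge e^n}\ \langle|\mathbf M_0|^2\rangle\ge m_*^2. \tag{5}$$

We first collect the tools, then deduce (3) and (4) from (5), and finally prove (5). The letters $C$ and $c$ denote positive constants independent of $n$ and $L$.

We use the $S^z$ basis with the Marshall sign removed and regard up spins as particles, created by $b_u^\dagger=N_u^x+iN_u^y$. A configuration $\sigma$ is identified with its occupation function, and $\sigma-u+v$ means that one unit is moved from $u$ to $v$. Up to a constant, $H=-Q$, where $Q$ is the sum of the singlet projectors $Q_{uv}=\frac14-\mathbf S_u\cdot\mathbf S_v$. These have nonnegative matrix elements, and $\psi(\sigma)>0$ at half filling. Hence $\langle b_u^\dagger b_v\rangle=\frac23\langle\mathbf N_u\cdot\mathbf N_v\rangle\ge0$. For any function $f$,

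$$\mathcal E(f)\equiv\langle f\psi|H-E_0|f\psi\rangle=\frac12\sum_{\{\sigma,\sigma'\}}\psi(\sigma)\psi(\sigma')|f(\sigma)-f(\sigma')|^2, \tag{6}$$

where the sum is over pairs related by one nearest-neighbor hop. Probabilities of configurations refer to $\psi(\sigma)^2$.

Gaussian domination [7] is the operator inequality

$$H-E_0\ge\sum_uh_uN_u^z-\tfrac12\,h\cdot(-\nabla^2)^{-1}h. \tag{7}$$

On an even torus, $\nabla^2$ is the lattice Laplacian and $h$ is any real field with zero sum. On the ladder, (7) holds with $\nabla^2$ the second difference along the chains and $h$ summing to zero on each chain. The proof is unchanged, because only bonds along the chains are shifted and only reflections through those bonds are needed.

For a vertical segment $I$, let $s_I(k)=\sum_xe^{ikx}\langle N_I^zN^z_{I+x}\rangle$ and $\lambda_k=2-2\cos k$. By (7) at second order in $h$, the inverse-energy moment of the corresponding spectral weight is at most $1/(2|I|\lambda_k)$. By (6), the first moment for an operator $\sum a_uS_u^z$ is $\frac13\sum_{\langle u,v\rangle}|a_u-a_v|^2\langle\mathbf N_u\cdot\mathbf N_v\rangle$. Here this is at most $C/|I|$. For a whole rung it is at most $1/n$, by Anderson's bound $E_0\ge-\frac34Ln$ [9]. All the weight lies on triplets. With the Cauchy-Schwarz inequality, we obtain

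$$s_I(k)\le\frac C{|I|\,|k|},\qquad s_{\rm rung}(k)\le\frac1n\min\left\{\frac1{\sqrt{2\lambda_k}},\frac1{\Delta(L)}\right\}. \tag{8}$$

We also need the energy cost of a weak measurement. Suppose that operators $F_j=\sum_uf_j(u)N_u^z$ are measured with independent Gaussian errors of variance $1/a_j$. Averaging over outcomes multiplies the density matrix element between two configurations by $\exp[-\sum_ja_j(\delta F_j)^2/8]$, where $\delta F_j$ is the difference of their values of $F_j$. The mean energy therefore rises by at most

$$C\sum_ja_j\sum_uf_j(u)^2. \tag{9}$$

Our main tool is the triangle inequality. Call a nonnegative vector $\alpha$ of fixed particle number *stable* if its polynomial $\sum_\sigma\alpha(\sigma)\prod_{u\in\sigma}z_u$ has no zero with all $\operatorname{Im}z_u>0$. Products, derivatives and limits of stable polynomials are stable or zero. We use two further facts:

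- A linear map on multiaffine polynomials preserves stability if its action on $\prod_u(z_u+w_u)$ gives a polynomial stable in $(z,w)$ [10].
- A nonzero quadratic form with nonnegative coefficients is stable exactly when its Hessian has one positive eigenvalue [11].

For $t\ge0$, the map $1+tQ_{uv}$ sends $(z_u+w_u)(z_v+w_v)$ to

$$(z_u+w_u)(z_v+w_v)+\tfrac t2(z_u+z_v)(w_u+w_v),$$

whose Hessian has eigenvalues $2+t,0,-t,-2$. By the Trotter formula, the exponential of any positive combination of the $Q_{uv}$ preserves stability. Applying $e^{tQ}$ to the elementary symmetric polynomial, which is stable, and letting $t\to\infty$ shows that $\psi$ is stable. This is a form of the Lee-Yang property of the antiferromagnet [12].

Now let $\alpha,\beta$ be stable with equal particle number, and put $\Gamma(u,v)=\langle\alpha|b_u^\dagger b_v|\beta\rangle$. We claim that, for distinct sites,

$$\Gamma(u,v)\,\Gamma(v,w)\le\langle\alpha|\beta\rangle\,\Gamma(u,w). \tag{10}$$

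The polynomial $(\prod_iz_i)\,\alpha(1/z)\,\beta(z)$ is stable. Differentiate it once in every variable except $z_u$ and $z_v$. The result is a quadratic form whose Hessian $\mathsf H$ has nonnegative entries, at most one positive eigenvalue, and

$$\mathsf H_{uv}=\langle\alpha|\beta\rangle,\quad \mathsf H_{vv}=2\Gamma(u,v),\quad \mathsf H_{uw}=2\Gamma(v,w),\quad \mathsf H_{vw}=2\Gamma(u,w).$$

Its restriction to the plane spanned by $e_v$ and $se_u+te_w$ has nonpositive determinant. Thus $(s\mathsf H_{uv}+t\mathsf H_{vw})^2\ge2st\,\mathsf H_{vv}\mathsf H_{uw}$ for $s,t>0$. Optimizing $s/t$ gives $\mathsf H_{vv}\mathsf H_{uw}\le2\mathsf H_{uv}\mathsf H_{vw}$, an inequality familiar from Lorentzian polynomials [13]. This is (10).

We can now deduce the main result from (5). By (8),

$$\limsup_{L\to\infty}\langle|\mathbf M_0|^2-\mathbf M_0\cdot\mathbf M_x\rangle\le\frac3n\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{1-\cos kx}{\sqrt{2\lambda_k}}=\frac{3[\ln(1+x)+O(1)]}{\sqrt2\,\pi n},$$

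which proves (4). If $\Delta(L)\ge d$ for arbitrarily large $L$, with $0<d\le1$, summing (8) over $k$ gives

$$m_*^2-o(1)\le\frac{3[\ln(1/d)+O(1)]}{\sqrt2\,\pi n}.$$

This proves the gap bound for periodic chains.

Next fix $0<\kappa'<\kappa$ and let $R=\lfloor e^{\kappa'n}\rfloor$. By (4), for large $L$ there are chains $y,y'$ with $\langle b^\dagger_{(0,y)}b_{(R,y')}\rangle\ge c$. Apply (10), with $\alpha=\beta=\psi$, along the zigzag $(0,y),(R,y'),(2R,y),\dots$, all of whose steps are equivalent by symmetry. Since every correlation is nonnegative, $C_n(jR)\ge n^{-2}c^j$. Hence $\xi_n\ge R/\ln(1/c)$, which completes (3).

To treat open chains, let $E(h)$ be the ground state energy of $H-h\sum N_u^z$. Changing the sign of the field on some sites cannot lower this energy, as one sees by rotating the field to the $x$ axis and replacing a trial vector by its modulus.

On the periodic ladder, measure $N^z_B$ in disjoint blocks $B$ of $R$ rungs, with a small fixed error, and give the field in each block the sign of the outcome. By (4), $\langle|N_B^z|\rangle\ge2\langle(N_B^z)^2\rangle\ge c$. Each block therefore gains $chRn$, and by (9) it costs $C/(Rn)$. For $h$ a large constant times $(Rn)^{-2}$ and $L$ large,

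$$E(0)-E(h)\ge chLn.$$

Opening the chains changes both energies by $O(n)$, so this also holds for open chains.

Their partition function is even in $h$, of exponential type, and has only imaginary zeros [12]. Its product expansion gives $Z(h)\le Z(0)\exp[h^2Z''(0)/2Z(0)]$, as in Ref. [14]. At zero temperature, $E(0)-E(h)$ is thus at most its value in second-order perturbation theory. The first moment of $\sum N_u^z$ is at most $Ln$, so that value is at most $h^2Ln/\Delta(L)^2$. Hence $\Delta_n\le C/(Rn)$ for open chains as well.

Why should (5) hold? Comparing the ladder with a torus costs an energy of order $1/n$ per site, and this controls the direction of the order only over about $\sqrt n$ chains. We must exclude a breakup into strips with independent directions. The proof has four steps. We show that almost every small cell is ordered, that a particle can usually be moved between nearby cells, and that these moves combine into long moves at subexponential cost. Such moves then force the slowly fluctuating strips to align.

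The first step concerns arbitrary states on an even $\ell\times\ell$ torus. Let $X\ge0$ be the torus Hamiltonian minus its ground state energy, divided by $\ell^2$, and let $\mathrm{Av}$ denote the average over translations. If $A$ and $A'$ each have at least $r^2$ sites and their union has diameter at most $s$, then

$$\mathrm{Av}\,|\mathbf N_A-\mathbf N_{A'}|^2\le C/r+Cs^2X. \tag{11}$$

To prove this, let $F_k$ be the components of $N^z$ in a real orthonormal Fourier basis, and let $\lambda_k$ now denote the eigenvalues of $-\nabla^2$ on the torus. The $z$ part of the left side is $\ell^{-2}\sum g_kF_k^2$, where

$$0\le g_k\le\min(4,\Lambda\lambda_k),\qquad \Lambda=Cs^2,\qquad \ell^{-2}\sum g_k\le2/r^2.$$

Measure each $F_k$ with $g_k>0$, taking $a_k=g_k/(\Lambda\sqrt{\lambda_k})$. In the resulting state apply (7), with $h_k$ equal to $g_k/\Lambda$ times the outcome. Averaging over outcomes and using (9),

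$$\ell^2\langle X\rangle+C\sum a_k\ge\sum\left[\frac{g_k}{\Lambda}\langle F_k^2\rangle-\frac{g_k^2}{2\Lambda^2\lambda_k}\Big(\langle F_k^2\rangle+\frac1{a_k}\Big)\right]\ge\sum\left[\frac{g_k\langle F_k^2\rangle}{2\Lambda}-\frac{a_k}2\right].$$

Splitting the sum at $|k|=1/r$ gives $\ell^{-2}\sum g_k/\sqrt{\lambda_k}\le C/r$, and (11) follows.

For each $0<m<m_*$ we also have

$$\mathrm{Av}\,|\mathbf N_A|^2\ge m^2-C(\operatorname{diam}A)^2X \tag{12}$$

once $|A|$ and $\ell$ are large enough. From here on, constants may depend on $m$.

Indeed, take $m<m'<m_*$ and a square $A_0$ of fixed side $r_0$. Every translation-invariant energy minimizer has $\langle|\mathbf N_{A_0}|^2\rangle\ge m_*^2$. Translation averages of states with $\langle X\rangle\to0$ on growing tori accumulate only at such minimizers. Hence $\langle\mathrm{Av}|\mathbf N_{A_0}|^2\rangle\ge m'^2$ whenever $\ell$ is large and $\langle X\rangle$ is below some $\epsilon_0>0$. It follows that $\mathrm{Av}|\mathbf N_{A_0}|^2\ge m'^2-X/\epsilon_0$ in every state. Now place $A_0$ so that it meets $A$, and combine (11) with

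$$|\mathbf N_A|^2\ge(1-\delta)|\mathbf N_{A_0}|^2-\delta^{-1}|\mathbf N_A-\mathbf N_{A_0}|^2.$$

Choosing first $\delta$ small and then $r_0$ large gives (12).

We return to the ladder, with $L\ge e^n$. Any square of even side $\ell$ in it can be regarded as a torus. In the state $\psi$ it has $\langle X\rangle\le C/\ell$, since otherwise replacing its state by the torus ground state would lower the energy.

Let $K$ be the largest even integer such that $r=K^{24}$ satisfies $r^{11}+r^6\le n$. Then $r^{11}/n\to1$ and $(\ln n)/K\to0$. For $1\le y\le r^{11}+r^3$, define a cell, a segment and a box by

$$A_y=\{(2i,y+2j):0\le i,j<r\},\qquad I_y=\{0\}\times[y,y+r^3),\qquad B_y=[0,r^5)\times[y,y+r^5).$$

Each cell lies on one sublattice. Let $A,A'\subset B_y$ have at least $r^2$ sites each and move rigidly with $y$. Applying (11) to a square of side $2\lfloor n/2\rfloor$, and using translation invariance along the chains, we find

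$$\operatorname{mean}_y\,\langle|\mathbf N_A-\mathbf N_{A'}|^2\rangle\le C/r. \tag{13}$$

Fix $m<m'<m_*$. Let $\Pi$ project onto $|\mathbf N_{A_y}|^2<m^2$, and put $p_y=\|\Pi\psi\|^2$. On the torus $B_y$, the operator $Y=\mathrm{Av}|\mathbf N_{A_y}|^2$ satisfies $Y+Cr^2X\ge m'^2$ by (12). Both $Y$ and $X$ commute with $\Pi$ up to $O(r^{-8})$, because only that fraction of their terms touches $A_y$. Taking the expectation in $\Pi\psi$ gives

$$m'^2p_y\le m^2p_y+\|(Y-|\mathbf N_{A_y}|^2)\psi\|+Cr^2\|X\psi\|+Cr^{-6}.$$

Here $\|X\psi\|^2\le C\langle X\rangle\le Cr^{-5}$. Factoring a difference of squares in each spin component shows that $\|(|\mathbf N_A|^2-|\mathbf N_{A'}|^2)\psi\|\le C\langle|\mathbf N_A-\mathbf N_{A'}|^2\rangle^{1/2}$. With (13), we conclude that

$$\operatorname{mean}_y\,p_y\le Cr^{-1/2}. \tag{14}$$

The second step turns this order into a statement about individual configurations. Let $\mathcal S$ be the strip $0\le x<2r$. Let $Q_{\rm in}$ be the sum of the projectors inside $\mathcal S$, and $Q_{\rm out}$ the sum of those not touching it. With $Q\psi=q\psi$ and $\tau=n^{-4}$, define the stable vector $\varphi=e^{\tau(Q_{\rm out}-q)}\psi$. Since all matrix elements are nonnegative,

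$$\psi\ge e^{\tau Q_{\rm in}}\varphi\ge\varphi \tag{15}$$

componentwise. Jensen's inequality gives $\langle\psi|\varphi\rangle\ge1-4\tau|\mathcal S|$, so $\|\psi-\varphi\|^2\le\langle\psi|\psi-\varphi\rangle\le4/n^2$.

Write $A=A_y$ and $A'=A_{y+r^2}$. Call the height $y$ *passable* in $\sigma$ if there are an occupied site $a\in A$ and a vacant site $v\in A'$ with

$$\varphi(\sigma-a+v)\ge\psi(\sigma)/r. \tag{16}$$

Let $\psi_y$ be the restriction of $\psi$ to the configurations in which $y$ is not passable. On these, $b_A^\dagger b_{A'}\varphi\le\psi/r$, where $b_A$ is the average of $b_u$ over $A$. The operator $V=b_A^\dagger b_A$ has nonnegative matrix elements, so

$$\langle\psi_y|V|\psi_y\rangle\le\langle\psi_y|V|\psi\rangle\le r^{-1}+\|(b_A-b_{A'})\psi\|+\|\psi-\varphi\|.$$

By (13), the mean of the right side is at most $Cr^{-1/2}$.

Let $\Pi'$ project onto $V<\eta=r^{-1/4}$. In terms of the total spin $j$ of $A$ and its $z$ component $\mu$, we have $V=(j+\mu)(j-\mu+1)/r^4$. Since $\psi$ is a singlet, $\mu$ is uniformly distributed for given $j$. Also $j\ge mr^2/2$ except with probability $p_y$. Thus $\|\Pi'\psi\|^2\le p_y+C\eta$. From

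$$\|\psi_y\|^2=\langle\psi_y|\psi\rangle\le\|\Pi'\psi\|+\big(\langle\psi_y|V|\psi_y\rangle/\eta\big)^{1/2}$$

we obtain

$$\operatorname{mean}_y\operatorname{Prob}(y\text{ is not passable})\le Cr^{-1/8}=CK^{-3}. \tag{17}$$

By Markov's inequality we can fix $1\le y_0\le r^3$ with two properties, at the price of larger constants. First, (17) holds on average over the *marked* heights $y_0+jr^2$, $0\le j<r^9$. Second, (14), and (13) for the pair $A_y,I_y$, hold on average over the heights $y_0+jr^3$, $0\le j<r^8$.

Divide the column $\{0\}\times[y_0,y_0+r^{11})$ into $K$ equal segments, divide each of these again, and continue down to length $r^3$. This takes 192 divisions, independent of $n$. For a segment $U$ of length at least $Kr^3$, let $\mathcal G_U$ be the set of configurations in which at most a fraction $K^{-2}$ of the marked heights of $U$ are not passable. For a random segment of given length, (17) shows that $\mathcal G_U$ has probability at least $1-C/K$.

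The third step is the following transport estimate. Put $D=|U|/K^2$. For any real $f$ and any sites $u,v\in U$ with $u$ below $v$,

$$\sum_{\sigma\in\mathcal G_U:\ u\in\sigma,\ v\notin\sigma}\psi(\sigma)^2\,[f(\sigma-u+v)-f(\sigma)]^2\le n^{C_1D}\,\mathcal E(f), \tag{18}$$

where $C_1$ is a constant. The gain is that the exponent contains $D$ in place of the distance $|U|$.

For a function of zero sum supported in $\mathcal S$, let $\|\cdot\|_{\rm T}$ be the transport norm, the least total flow along bonds of $\mathcal S$ having that divergence. For other functions set it to infinity. The least number of hops in $\mathcal S$ connecting two configurations is $d=\|\sigma-\sigma'\|_{\rm T}$. The hard core does not matter here, because a particle can be transferred to a vacant site by advancing, one after another, the particles on a shortest path.

When $d$ is finite it is at most $n^3$, and $\langle\sigma|e^{tQ_{\rm in}}|\sigma'\rangle\ge(t/2)^d/d!$. With $\theta=n^{-8}$, (15) therefore gives

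$$\psi(\zeta)\ge\sum_{\sigma'}\theta^{\|\zeta-\sigma'\|_{\rm T}}\varphi(\sigma') \tag{19}$$

for every configuration $\zeta$.

Fix $\sigma\in\mathcal G_U$ and let $\alpha=\exp(n^{-10}Q_{\rm in})|\sigma\rangle$. This vector is stable, and $\langle\alpha|\varphi\rangle\le\psi(\sigma)$ by (15). Since $\|n^{-10}Q_{\rm in}\|\le\theta$, the exponential series gives $\theta^{2d}\le\alpha(\sigma')\le2\theta^d$. For distinct $w,w'\in\mathcal S$ define

$$G(w,w')=\langle\alpha|b_w^\dagger b_{w'}|\varphi\rangle/\psi(\sigma).$$

By (10), $G(w,w')G(w',w'')\le G(w,w'')$. The upper bound on $\alpha$, the triangle inequality for $\|\cdot\|_{\rm T}$, and (19) give

$$\psi(\zeta)\ge\tfrac12\,\theta^{\|\zeta-(\sigma-w+w')\|_{\rm T}}\,G(w,w')\,\psi(\sigma). \tag{20}$$

In this formula $\sigma-w+w'$ is an integer-valued function and need not be a configuration.

List the passable marked heights of $U$ in increasing order, with moves $a_i\to v_i$ as in (16). The sites $v_i$ are distinct and vacant. Keeping only the component $\sigma-a_{i+1}+v_i$ of $\alpha$, we get

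$$G(v_i,v_{i+1})\ge\theta^{2|a_{i+1}-v_i|}/r.$$

The lattice distance $|a_{i+1}-v_i|$ is at most $4r$, plus $r^2$ for each marked height that is skipped. These distances sum to at most $4|U|/r+D\le2D$, and there are at most $D$ of them. Multiplying, we find

$$G(v_i,v_k)\ge\theta^{5D}\qquad\text{for all }i<k. \tag{21}$$

Since $D\ge r^2$, consecutive $v_i$ are within $3D$ of each other, and every site of $U$ is within $3D$ of one of them.

Now let $w$ run through $u$, then the $v_i$ whose heights lie between $u$ and $v$, and finally $v$. Join the successive configurations $\sigma-u+w$ by shortest sequences of hops. This gives a path from $\sigma$ to $\sigma-u+v$ of length at most $n^2$. Every $\zeta$ on the path is within $CD$ of some $\sigma-u+w$ in the transport norm, and hence within $CD$ of $\sigma-v_i+v_k$ for some $i<k$. By (20) and (21),

$$\psi(\zeta)\ge n^{-CD}\psi(\sigma).$$

For fixed $u,v$, a given $\zeta$ lies on at most $n^{CD}$ paths, since $\sigma$ is recovered by specifying $w$ and at most $CD$ hops. Applying the Cauchy-Schwarz inequality along each path and summing with (6), as in the canonical path method [15], proves (18).

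The fourth step uses (18) to align the segments. Choose $U$ at random among the segments of a given length. Choose two of its $K$ parts at random, with $I$ below $I'$, and put

$$O=b_I^\dagger b_{I'},\qquad g=O\psi/\psi\ge0.$$

We claim that, for every fixed monomial $P$ in $O$ and $O^\dagger$,

$$\frac{OP\psi}{\psi}-g\,\frac{P\psi}{\psi}\longrightarrow0\quad\text{in probability as }n\to\infty. \tag{22}$$

Let $\bar P$ be obtained by averaging each $b_I$ and $b_{I'}$ in $P$, and their adjoints, over $R=\lceil n^{2C_1D}\rceil$ consecutive rungs. Since $|I|=KD$, we have $R\le e^n\le L$ for large $n$, and (8) gives

$$\|(b_I-\bar b_I)\psi\|^2\le\frac{C\ln R}{|I|}\le\frac{C\ln n}{K}\to0.$$

The same holds for $I'$ and for the adjoints. All these averages commute up to $O(1/|I|)$, so $\|(P-\bar P)\psi\|\to0$.

For $f=\bar P\psi/\psi$ we have

$$\mathcal E(f)\le\langle[\bar P^\dagger,[H,\bar P]]\rangle\le C/R.$$

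Indeed, $\bar P$ is an average of products of a fixed number of single-site operators. Two such products contribute to the double commutator only if they contain equal or adjacent sites, which happens for a fraction $O(1/R)$ of the pairs.

The quantity $(O\bar P\psi-fO\psi)(\sigma)$ is the average over $u\in I$ and $v\in I'$ of $[f(\sigma')-f(\sigma)]\psi(\sigma')$, where $\sigma'=\sigma-u+v$ and forbidden moves contribute zero. By (18) and the Cauchy-Schwarz inequality,

$$\sum_{\sigma\in\mathcal G_U}\psi(\sigma)^2\left|\frac{O\bar P\psi}{\psi}-gf\right|(\sigma)\le\big(Cn^{C_1D}/R\big)^{1/2}\to0.$$

The mean square of $g$ is at most one, so we may replace $\bar P$ by $P$. Since $\mathcal G_U$ has probability tending to one, (22) follows.

To interpret (22), note that averaged spins are bounded and their commutators vanish in norm as $n\to\infty$. Along subsequences, their joint moments, averaged over the random segments, therefore converge to those of bounded classical random vectors. The limiting law is rotation invariant because $\psi$ is a singlet. Write $\boldsymbol\nu,\boldsymbol\nu',\boldsymbol\nu_U$ for the limits of $\mathbf N_I,\mathbf N_{I'},\mathbf N_U$. The limit of $O$ is

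$$\omega=(\nu^x+i\nu^y)(\nu'^x-i\nu'^y).$$

Each ratio $P\psi/\psi$ has bounded mean square and so is uniformly integrable. Taking $P=O^\dagger$ in (22), and using $g\,O^\dagger\psi/\psi\ge0$, gives

$$\langle OO^\dagger\rangle\le\sum_\sigma(O\psi)(\sigma)(O^\dagger\psi)(\sigma)+o(1)=\langle O^2\rangle+o(1).$$

Thus $\mathbb E|\omega|^2\le\mathbb E\,\omega^2$, and $\omega$ is real. Iterating (22) shows that $p(O)\psi/\psi-p(g)\to0$ in probability for every real polynomial $p$. Since $g\ge0$, it follows that $\mathbb E[\omega\,p(\omega)^2]\ge0$ for every such $p$. Hence $\omega\ge0$ almost surely.

By rotation invariance, the same holds with either of the other axes in place of $z$. The imaginary parts give $\boldsymbol\nu\times\boldsymbol\nu'=0$, and the real parts give $\boldsymbol\nu\cdot\boldsymbol\nu'\ge0$. Therefore

$$\boldsymbol\nu\cdot\boldsymbol\nu'=|\boldsymbol\nu|\,|\boldsymbol\nu'|\quad\text{almost surely}. \tag{23}$$

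This also holds when $I$ and $I'$ are chosen independently, since they coincide with probability $1/K$.

We now show by induction that, at each level and along every convergent subsequence, the limiting vector of a random segment has length at least $m$. For segments of length $r^3$ this follows from (13) and (14). Suppose it holds for the parts of $U$. Since $\mathbf N_U$ is the average over those parts, $\mathbb E[|\boldsymbol\nu_U|^2p(\boldsymbol\nu_U)]=\mathbb E[\boldsymbol\nu\cdot\boldsymbol\nu'\,p(\boldsymbol\nu_U)]$ for every polynomial $p$. By (23),

$$|\boldsymbol\nu_U|^2=\mathbb E[\boldsymbol\nu\cdot\boldsymbol\nu'\mid\boldsymbol\nu_U]\ge m^2.$$

After 192 steps the segment covers a fraction $r^{11}/n\to1$ of the rung. Since $m<m_*$ was arbitrary, this proves (5), and with it (3) and (4).

The result is one-sided and asymptotic. We have not proved a matching lower bound on the gap for even $n$, and the proof gives no practical estimate of the width at which (3) sets in. Nor is $\kappa$ expected to be sharp. If $m_*$ equals the Monte Carlo value $0.307$ [16], then $\kappa\approx0.14$, compared with the predicted $0.68$. Any improvement of (2) improves (3) directly.

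The distinction between even and odd $n$ drawn in Ref. [1] is compatible with our bounds, but the width does not set its length scale. For either parity, a wide ladder retains Néel correlations of order one over an exponentially long distance, and short-range RVB behavior can appear only beyond it.

---

[1] S. R. White, R. M. Noack, and D. J. Scalapino, Phys. Rev. Lett. **73**, 886 (1994).

[2] S. Chakravarty, Phys. Rev. Lett. **77**, 4446 (1996); see also G. Sierra, J. Phys. A **29**, 3299 (1996).

[3] O. F. Syljuåsen, S. Chakravarty, and M. Greven, Phys. Rev. Lett. **78**, 4115 (1997).

[4] I. Affleck, Phys. Rev. B **37**, 5186 (1988); A. G. Rojo, arXiv:cond-mat/9512118.

[5] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[6] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[7] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

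[8] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[9] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[10] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009).

[11] Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).

[12] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971). Their condition $J^z\ge|J^x|,|J^y|$ on ferromagnetic couplings holds after rotating one sublattice by $\pi$ about $x$. See also S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.

[13] P. Brändén and J. Huh, Ann. of Math. **192**, 821 (2020).

[14] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[15] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[16] A. W. Sandvik, arXiv:2601.20189.
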